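\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\nud}{\nu_{\mathrm{disc}}}
\DeclareMathOperator{\sork}{sork}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

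\title{Products of free groups in algebraic groups and lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G25, 20G30, 22E40, 11E72}

\begin{document}
\begin{abstract}
We determine how many nonabelian free groups can commute in the group of rational points of a reductive group over any local or global field. We answer the same question for discrete subgroups of connected Lie groups, and for every lattice in a simple Lie group with finite center.
\end{abstract}
\maketitle

\section{Introduction}

One way to measure the size of a group is to count how many nonabelian free subgroups can commute in it. Campagnolo and Kammeyer~\cite{CK} introduced the first of the following two invariants for this purpose.

\begin{definition}
The \emph{free subgroup rank} \(\nu(G)\) of a group \(G\) is the supremum of all \(n\) such that \(G\) has a subgroup isomorphic to \((F_2)^n\). For a topological group, \(\nud(G)\) is defined in the same way using discrete subgroups only.
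\end{definition}

Write \(\sork\Phi\) for the largest number of pairwise strongly orthogonal roots in a root system \(\Phi\). The main theorem of~\cite{CK} can be read as a statement on an absolutely almost simple group \(\bG\) with root system \(\Phi\) over \(k=\R\) or \(\C\). It says that \(\nu(\bG(k))=\sork\Phi\), except that the value drops by one for \(\SO(p,q)\) with \(p,q\) odd and \(4\mid p+q\). We extend this theorem to all local and global fields, with no restriction on the characteristic or on the type.

The answer involves two invariants of \(\bG\). The first is the relative root system \(\Phi^*\) of the quasi-split inner form of \(\bG\). For the second, let \(L\) be the smallest Galois extension of \(k\) over which \(\bG\) becomes an inner form, and let \(d=d(\bG)\) be the largest order in \(\operatorname{Br}(L)\) of a Tits algebra~\cite{T71} of the simply connected cover of \(\bG_L\). In type \(A_{N-1}\), the group \(\bG\) is isogenous to \(\SL_1(A)\) or \(\SU(A,\tau)\), where \(A=M_m(D)\) for a central division \(L\)-algebra \(D\) of degree \(d\), so that \(N=md\). A real place at which such a group becomes isogenous to \(\SU(p,q)\) and which does not split in \(L\ne k\) is called \emph{unitary}, of \emph{signature} \(p-q\). Outside type \(A\), the inequality \(d>2\) occurs only in type \(D_{2r+1}\), with \(d=4\), and in type \(E_6\), with \(d=3\). We count \(D_3\) as type \(A\), and we let \(\omega(d)\) be the number of primes dividing \(d\).

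\begin{theorem}\label{thm:main}
Let \(\bG\) be an absolutely almost simple group over a local or global field \(k\).
\begin{enumerate}[(i)]
\item If \(d\le2\), then \(\nu(\bG(k))=\sork\Phi^*\).
\item If \(d>2\) and \(\bG\) is not of type \(A\), then \(\nu(\bG(k))=\sork\Phi^*-1\).
\item If \(d>2\) and \(\bG\) has type \(A_{md-1}\), then \(\nu(\bG(k))=m\,\omega(d)\), provided there is no unitary place. This proviso only concerns number fields.
\item If \(\bG\) has type \(A\) and \(k\) is global, then in all cases \(\nu(\bG(k))\) is the largest weight of an admissible pattern, as defined below.
\end{enumerate}
\end{theorem}

The number \(\sork\Phi^*\) counts the orbits on the Dynkin diagram of the group generated by the Galois action and the opposition involution. It equals the rank in the types \(B_r\), \(C_r\), \(E_7\), \(E_8\), \(F_4\), \(G_2\). The other values are as follows.
\[
\renewcommand{\arraystretch}{1.3}
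\begin{array}{lcccccc}
\hline
\textbf{Type of }\bG & A_{N-1} & {}^1D_{2r} & {}^2D_{2r} & {}^{3,6}D_4 & D_{2r+1} & E_6\\
\sork\Phi^* & \lfloor N/2\rfloor & 2r & 2r-1 & 2 & 2r & 4\\
\hline
\end{array}
\]
Over \(\R\) and \(\C\) we always have \(d\le2\). So part~(i) contains the theorem of~\cite{CK}, whose exceptional family is the column \({}^2D_{2r}\). Part~(iv) is a finite computation with integers.

\begin{definition}\label{def:pattern}
Let \(\bG\) have type \(A_{N-1}\). A \emph{pattern} is a list \(\cP\) of pairs \((n_j,P_j)\), where the \(n_j\) are positive multiples of \(d\) with sum \(N\), and \(P_j\) is a possibly empty set of prime divisors of \(n_j\). Its \emph{weight} is \(\sum_j|P_j|\). Put \(e_j=n_j/\prod_{\ell\in P_j}\ell\), and let \(I(\cP)\) be the set of all sums
\[
\sum_j\sum_{w=1}^{e_j}\pm\prod_{\ell\in P_j}s_{j,w,\ell},\qquad s_{j,w,\ell}\in\{-\ell,-\ell+2,\dots,\ell\},
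\]
with independent signs. Let \(I'(\cP)\) consist of those sums in which, for every \(j\) and every \(\ell\in P_j\), some \(w\) satisfies \(|s_{j,w,\ell}|<\ell\). The pattern is \emph{admissible} if \(I(\cP)\) contains the signature of every unitary place.
\end{definition}

Thus \(I(\cP)\) lists the signatures of certain orthogonal sums of tensor products of complex hermitian forms of prime rank. The condition for \(I'(\cP)\) asks for indefinite factors.

\begin{example}
All real forms of \(E_6\) have \(\nu=4\), but the nonsplit inner form over \(\Q_p\) has \(\nu=3\). For \(m=1\) and \(d=6\) over a number field, we get \(\nu=1\) if the group is \(\SU(5,1)\) at some place, and \(\nu=2\) otherwise.
\end{example}

Theorem~\ref{thm:main} determines \(\nu(\bG(k))\) for every reductive group, see Section~\ref{sec:prelim}. It says nothing about discreteness, and the discrete invariant turns out to depend on a different root system.

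\begin{theorem}\label{thm:discrete}
Let \(G\) be a connected Lie group, and let \(\Sigma\) be the restricted root system of \(G\) modulo its radical. Then \(\nud(G)=\sork\Sigma\). The same formula holds for a finite product \(G=\prod_v\bG_v(k_v)\) of semisimple groups over local fields, with \(\Sigma\) the sum of the relative root systems.
\end{theorem}

Now let \(\Gamma\) be a lattice in a connected simple Lie group \(G\) with finite center. In real rank one, Theorem~\ref{thm:discrete} and the Tits alternative give \(\nu(\Gamma)=1\). In higher rank, Margulis' arithmeticity theorem~\cite[Chapter~IX]{Ma} attaches to \(\Gamma\) an absolutely almost simple group \(\bG\) over a number field \(k\). This group is locally isomorphic to \(G\) at one infinite place and compact at the others, and \(\Gamma\) is commensurable with \(\bG(\mathcal O_k)\) modulo centers.

\begin{theorem}\label{thm:lattice}
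Let \(G\) have real rank at least two and restricted root system \(\Sigma\). Then
\[ \nu(\Gamma)=\min\{\nu(\bG(k)),\ \sork\Sigma\}, \]
unless \(\bG\) has type \(A_{md-1}\) with \(\omega(d)\ge2\) and one of the following holds.
\begin{enumerate}[(i)]
\item \(G\) is locally isomorphic to \(\SL_{md/2}(\mathbb H)\) and \(d\) is squarefree. In this case \(\nu(\Gamma)=m(\omega(d)-1)\).
\item \(G\) is locally isomorphic to \(\SU(p,q)\). In this case \(\nu(\Gamma)\) is the largest weight of a pattern \(\cP\) with \(p-q\in I'(\cP)\).
\end{enumerate}
\end{theorem}

\begin{example}
In the types \(B\), \(C\), \(E_7\), \(E_8\), \(F_4\), \(G_2\), every lattice, cocompact or not, attains \(\nud(G)\). A lattice in \(\SO^0(4,4)\) has \(\nu=4\), \(3\) or \(2\) according to whether \([L:k]\) is \(1\), \(2\) or at least \(3\). For \(m=1\) and \(d=15\), the lattices in \(\SU(8,7)\) and \(\SU(9,6)\) have \(\nu=2\), while those in \(\SU(10,5)\) have \(\nu=1\).
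\end{example}

For irreducible lattices in products, the analogous minimum formula is false already in type \(B_2\). For these we only prove two-sided bounds, outside type \(A\). The bounds coincide as soon as one factor is quasi-split (Proposition~\ref{prop:S} and Remark~\ref{rem:S}).

\medskip
Let us describe the method. From \(n\) commuting free groups we obtain \(n\) commuting perfect algebraic subgroups. Their sums of positive coroots span an \(n\)-dimensional space of cocharacters, all of which are conjugate to their inverses and to their Galois translates. This forces \(n\le\sork\Phi^*\) over any field, and it replaces the use of Dynkin's classification and of Cayley transforms in~\cite{CK}. An analysis of the case of equality brings in the Tits algebras. For the lower bounds we must construct subgroups over \(k\), also when \(\bG\) is anisotropic. Outside type \(A\), we split off one long root subgroup at a time. In type \(A\), we decompose algebras with involution into tensor products. Both constructions use a Hasse principle that lets us prescribe the subgroups at finitely many places. This is how we keep them noncompact in the case of lattices.

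\medskip
Apart from~\cite{CK}, the closest earlier work is by Belolipetsky and Weinberger~\cite[Section~3]{BW}. They count commuting noncompact rational subgroups of type \(A_1\) in the algebraic group defining an arithmetic lattice. They bound this number between the strong orthogonal rank of the rational root system and the real rank, and they treat the case in which the rational and the real rank agree. Kionke and Schesler~\cite{KS} show that a faithful representation of a product of \(n\) nonsolvable groups has dimension at least \(2n\) over any field. This settles \(\SL_N(k)\), and our Proposition~\ref{prop:Aupper} follows the same idea in a central simple algebra. Theorem~\ref{thm:discrete} contrasts with the coarse situation: by Bensaid and Nguyen~\cite{BN}, a product of \(r\) trivalent trees embeds quasi-isometrically into every symmetric space of noncompact type and rank \(r\).

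\medskip
Section~\ref{sec:prelim} contains preliminaries, and Section~\ref{sec:upper} proves upper bounds over arbitrary fields. Section~\ref{sec:A} treats type \(A\) and Section~\ref{sec:long} the other types. The three theorems are deduced in Section~\ref{sec:proofs}.

\section{Free subgroup rank and algebraic subgroups}\label{sec:prelim}

We recall some facts from~\cite[Section~2]{CK}. Pairwise commuting nonabelian free subgroups generate their direct product. The invariant \(\nu\) is additive on direct products, and it is unchanged by central extensions and by passage to subgroups of finite index. Replacing each free factor by its commutator subgroup, we also see that \(\nu(G)=\nu([G,G])\).

Let \(\bG\) be a connected reductive \(k\)-group, and let \(\prod_iR_{k_i/k}\bG_i\) be the simply connected cover of its derived group, with \(\bG_i\) absolutely almost simple. The map \(\prod_i\bG_i(k_i)\to\bG(k)\) has central kernel, and its image contains all commutators. Hence \(\nu(\bG(k))=\sum_i\nu(\bG_i(k_i))\). In particular, we may change \(\bG\) by central isogenies whenever convenient.

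For \(\Lambda\le\bG(k)\), define the \emph{hull} of \(\Lambda\) to be the last term of the derived series of the identity component of the Zariski closure of \(\Lambda\). It is a smooth connected perfect \(k\)-subgroup, and commuting groups have commuting hulls. The hull contains a term of the derived series of a finite index subgroup of \(\Lambda\), so it is nontrivial if \(\Lambda\) is nonabelian free. For the opposite direction we use the Tits alternative.

\begin{lemma}\label{lem:tits}
Let \(\bH\) be an almost \(k\)-simple group over a local or global field. Then \(\bH(k)\) contains \(F_2\). If \(k\) is global and \(\bH\) is isotropic at a place in \(S\), then every \(S\)-arithmetic subgroup of \(\bH(k)\) contains \(F_2\).
\end{lemma}

\begin{proof}
The groups in question are Zariski dense, by unirationality and by \cite[I.3.2]{Ma}. In characteristic zero, \cite[Theorem~1]{T72} applies. In positive characteristic, a linear group without \(F_2\) is solvable-by-locally finite \cite[Theorem~2]{T72}. If it is dense in \(\bH\), the solvable normal subgroup is finite, so the group is torsion. The characteristic polynomials of its elements then have coefficients in the finite field of constants of \(k\). By density they are constant on \(\bH\), so \(\bH\) is unipotent, a contradiction.
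\end{proof}

The next lemma is a standard consequence of Kostant's cascade~\cite{Kos}.

\begin{lemma}\label{lem:roots}
Let \(\Sigma\) be a root system, possibly nonreduced. Let its Weyl group \(W\), with longest element \(w_0\), act on the rational span \(V\) of the coroots.
\begin{enumerate}[(i)]
\item \(\sork\Sigma=\dim\ker(w_0+1)\), and this is also the largest number of pairwise orthogonal roots.
\item If \(U\subset V\) is a subspace with \(-u\in Wu\) for all \(u\in U\), then \(\dim U\le\sork\Sigma\).
\item If \(\theta\) is the highest root of a component, the system \(\theta^\perp\) of roots orthogonal to \(\theta\) has \(\sork\theta^\perp=\sork\Sigma-1\).
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(n=\dim\ker(w_0+1)\). As \(\theta\) is dominant and long, \(\theta^\perp\) is generated by simple roots and all its roots are strongly orthogonal to \(\theta\). If \(w_0'\) is the longest element for \(\theta^\perp\), then \(s_\theta w_0'\) makes every positive root negative, so it equals \(w_0\). By iteration, \(w_0\) is a product of \(n\) reflections in pairwise strongly orthogonal roots. Hence \(n\le\sork\Sigma\).

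If \(u\) is dominant and \(-u\in Wu\), then \(w_0u=-u\). So a subspace \(U\) as in~(ii) is covered by the finitely many \(W\)-translates of \(\ker(w_0+1)\). It lies in one of them, and \(\dim U\le n\). This applies to the span of any set of pairwise orthogonal coroots. All three claims follow.
\end{proof}

Write \(\Sigma(\bG)\) for the relative root system of a semisimple \(k\)-group \(\bG\). The roots chosen in the proof are non-multipliable, and by \cite[Th\'eor\`eme~7.2]{BT} the non-multipliable relative roots form the root system of a split semisimple subgroup. So there is a \(k\)-homomorphism with finite kernel
\begin{equation}\label{eq:sl2}
(\SL_2)^{\sork\Sigma(\bG)}\longrightarrow\bG.
\end{equation}

\section{Commuting subgroups of semisimple groups}\label{sec:upper}

In this section \(k\) is any field, \(k_s\) is a separable closure, \(\cG=\operatorname{Gal}(k_s/k)\), and \(\bG\) is a semisimple \(k\)-group.

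\begin{proposition}\label{prop:upper}
We have \(\nu(\bG(k))\le\sork\Phi^*\).
\end{proposition}

\begin{proof}
Let \(\bH_1,\dots,\bH_n\) be the hulls of \(n\) commuting nonabelian free subgroups. Choose maximal \(k\)-tori \(\bT_i\subset\bH_i\) and a maximal \(k\)-torus \(\bT\) of \(\bG\) containing them all. Let \(V_i\subset V\) be the corresponding rational cocharacter spaces, and let \(W\) be the Weyl group of \((\bG,\bT)\).

Over \(\bar k\), the quotient of \(\bH_i\) by its unipotent radical is semisimple and nontrivial, and \(\bT_i\) maps isomorphically onto a maximal torus of it. Let \(\Psi_i\) be its root system, which is \(\cG\)-stable. The Weyl group \(W_i\) of \(\Psi_i\) has no nonzero fixed vector in \(V_i\). It is induced by elements of \(\bH_i(\bar k)\), and these fix \(V_j\) pointwise for \(j\ne i\). Therefore the sum of the \(V_i\) is direct.

Let \(\lambda_i\in V_i\) be the sum of the positive coroots for some ordering of \(\Psi_i\). Since \(W_i\) is transitive on orderings, \(W_i\lambda_i\) contains \(-\lambda_i\) and \(\sigma\lambda_i\) for all \(\sigma\in\cG\). Let \(U\) be the span of the \(\lambda_i\), and let \(\lambda\in U\). Then \(-\lambda\) and all \(\sigma\lambda\) are conjugate to \(\lambda\) under \(\bG(\bar k)\), hence under \(W\). So the dominant element of \(W\lambda\) lies in the space \(V^+\) of vectors fixed by \(-w_0\) and by the \(*\)-action of \(\cG\). As in Lemma~\ref{lem:roots}, it follows that
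\begin{equation}\label{eq:U}
U\subset wV^+\quad\text{for some }w\in W.
\end{equation}
The fixed space of the \(*\)-action is the coroot space of \(\Phi^*\), and \(w_0\) restricts to the longest element of the Weyl group of \(\Phi^*\). Hence \(n=\dim U\le\dim V^+=\sork\Phi^*\).
\end{proof}

In view of~\eqref{eq:sl2}, equality holds for quasi-split groups over every field that is not algebraic over a finite field.

\begin{proposition}\label{prop:tits}
If \(\bG\) has type \(E_6\) or \(D_{2r+1}\) with \(r\ge2\), and \(d>2\), then \(\nu(\bG(k))<\sork\Phi^*\).
\end{proposition}

\begin{proof}
In these types \(\sork\Phi^*=\sork\Phi\). So we may replace \(k\) by \(L\) and assume that \(\bG\) is inner and simply connected. Suppose there are \(n=\sork\Phi\) commuting nonabelian free subgroups, and keep the notation of the previous proof.

We first show that \(V=\bigoplus_iV_i\) is impossible if some \(V_i\) is a plane. In that situation \(\bT=\bT_1\cdots\bT_n\). Each \(\alpha\in\Psi_j\), extended by zero on the other summands, is a weight of \(\bT\) on \(\operatorname{Lie}\bH_j\), hence a root of \(\bG\). The reflection \(s_\alpha\in W_j\) lies in \(W\) and fixes \(\ker\alpha\), so it is the reflection of \(W\) in \(\alpha\). Thus the \(\Psi_j\) are pairwise orthogonal subsystems of \(\Phi\), and \(\Psi_i\) has type \(A_1\times A_1\) or \(A_2\). The first case gives \(n+1\) orthogonal roots in \(\Phi\). The second gives \(n-1\) orthogonal roots in the system orthogonal to \(A_2\), which is \(A_2\times A_2\) in \(E_6\) and \(D_{2r-2}\) in \(D_{2r+1}\). Both contradict Lemma~\ref{lem:roots}.

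\emph{Type \(E_6\).} Here \(n=4\), and the dimensions of the \(V_i\) are not \(1,1,2,2\). So three of the tori \(\bT_i\) are one-dimensional. They split over an extension of \(2\)-power degree, over which \(\bG\) has rank at least three. An inner form of \(E_6\) of rank at least three is split~\cite{T66}. This is incompatible with a Tits algebra of order three.

\emph{Type \(D_{2r+1}\).} Here \(n=2r\), all \(V_i\) are lines, and \(U=\bigoplus_iV_i\). Let \(E\) be the vector representation over \(k_s\), with weights \(\pm x_0,\dots,\pm x_{2r}\). Let \(\varepsilon_0,\dots,\varepsilon_{2r}\) be the dual basis of \(V\), and let \(E_j\subset E\) be the hyperbolic plane with weights \(\pm x_j\). By~\eqref{eq:U} we may assume \(U=\ker x_0\). The representation descends to a homomorphism \(\bG\to\operatorname{GL}_1(A)\), where \(A\otimes k_s=\operatorname{End}(E)\). The Brauer class of \(A\) is twice that of the Tits algebra of a half-spin representation, so it has order two. Subspaces of \(E\) correspond to right ideals of \(A\otimes k_s\), on which \(\cG\) acts. Therefore
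\begin{equation}\label{eq:even}
\text{every \(\cG\)-stable subspace of \(E\) has even dimension.}
\end{equation}

The generator of \(W_i\) acts on \(U\) as \(-1\) on \(V_i\) and trivially on the other \(V_j\). It permutes the restrictions of the weights of \(E\), so it is a signed permutation of \(\varepsilon_1,\dots,\varepsilon_{2r}\). Hence the \(V_i\) are pairwise orthogonal lines of the form \(\Q\varepsilon_j\) or \(\Q(\varepsilon_j\pm\varepsilon_{j'})\). Since they span \(U\), the lines of the second kind come in pairs, and the number of lines of the first kind is even.

Suppose that, after renumbering, \(V_1=\Q\varepsilon_1\) and \(V_2=\Q\varepsilon_2\). The group \(\bH_1\) preserves the weight spaces of \(\bT_2\cdots\bT_n\). Apart from \(E_0\oplus E_1\), these are lines, on which the perfect group \(\bH_1\) acts trivially. So the \(\cG\)-stable space \([\bH_1,E]=\sum_{h\in\bH_1(k_s)}(h-1)E\) lies between \(E_1\) and \(E_0\oplus E_1\). The plane \(E_1\) is not \(\bH_1\)-invariant, because its orthogonal group is solvable while \(\bT_1\) acts nontrivially on it. Now~\eqref{eq:even} gives \([\bH_1,E]=E_0\oplus E_1\), and likewise \([\bH_2,E]=E_0\oplus E_2\). Both spaces are \(\bH_1\)-invariant. Hence so are their intersection \(E_0\) and the plane \(E_1=(E_0\oplus E_1)\cap E_0^\perp\), a contradiction.

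Thus every \(V_i\) is spanned by a coroot. Any \(\sigma\in\cG\) acts on \(V\) through \(W\) and preserves each \(V_i\). After composition with some of the reflections in these coroots, it fixes \(U\) pointwise. It is then trivial, since \(U\) is not a root hyperplane. So \(\cG\) fixes \(x_0\), and the weight line of \(x_0\) violates~\eqref{eq:even}.
\end{proof}

\begin{proposition}\label{prop:isotropic}
Let \(\bH_1,\dots,\bH_n\subset\bG\) be pairwise commuting smooth connected perfect \(k\)-subgroups, each containing a nontrivial split torus. Then \(n\le\sork\Sigma(\bG)\).
\end{proposition}

\begin{proof}
Let \(\bS_i\) be a maximal split torus of \(\bH_i\). By \cite[Theorem~C.2.15]{CGP}, the nonzero weights of \(\bS_i\) on the Lie algebra of \(\bH_i\) modulo its \(k\)-unipotent radical form a root system whose Weyl group is induced by \(\bH_i(k)\). This system is nonempty, for otherwise \(\bS_i\) would be central in the semisimple quotient of \(\bH_i\) over \(\bar k\). So some element of \(\bH_i(k)\) inverts a nontrivial cocharacter \(\lambda_i\) of \(\bS_i\), and it fixes \(\lambda_j\) for \(j\ne i\). The \(\lambda_i\) are therefore independent cocharacters of a maximal split torus of \(\bG\). Every vector in their span is conjugate to its negative under \(\bG(k)\), hence under the relative Weyl group. Apply Lemma~\ref{lem:roots}(ii).
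\end{proof}

\section{Maximal products in groups of type \texorpdfstring{\(A\)}{A}}\label{sec:A}

\subsection{A Hasse principle}

Let \(k\) be a global field, with decomposition groups \(\cG_v\subset\cG\). For a connected reductive group \(\bH\), let \(\pi_1(\bH)\) be the quotient of the cocharacter lattice by the coroot lattice. We need three known facts, in which subscripts denote coinvariants.
\begin{enumerate}[(H1)]
\item There are maps \(\kappa_v\colon H^1(k_v,\bH)\to(\pi_1(\bH)_{\cG_v})_{\mathrm{tors}}\), functorial in the \(k_v\)-group \(\bH\) and bijective for nonarchimedean \(k_v\).
\item A family \((\xi_v)\) of local classes comes from \(H^1(k,\bH)\) if and only if almost all \(\xi_v\) are trivial and the images of the \(\kappa_v(\xi_v)\) in \(\pi_1(\bH)_\cG\) have sum zero.
\item If \(\bH\) is adjoint, then \(H^1(k,\bH)\to\prod_vH^1(k_v,\bH)\) is injective.
\end{enumerate}
The first two are due to Kottwitz~\cite[1.2 and~2.6]{Kot}; see~\cite{BK} for functoriality and for arbitrary characteristic. The third is \cite[Theorem~6.22]{PR} for number fields. For function fields it follows from Harder's theorem~\cite{Ha} and the Hasse principle for Brauer groups.

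The next lemma is a variant of the auxiliary place argument used by Borovoi~\cite{Bo} for homogeneous spaces over number fields.

\begin{lemma}\label{lem:hasse}
Let \(\bH_0\) be a connected reductive subgroup of an adjoint \(k\)-group \(\bG_0\). Let \(\bG\) and \(X\) be the twists of \(\bG_0\) and \(\bG_0/\bH_0\) by a cocycle \(\zeta\) with values in \(\bG_0\). Let \(R\) be a finite set of places. Assume that \(X(k_v)\ne\emptyset\) for all \(v\), and that there is a finite place \(u\notin R\) such that
\begin{enumerate}[(a)]
\item \(\pi_1(\bG_0)_{\cG_u}\to\pi_1(\bG_0)_\cG\) is bijective, and
\item the central torus of \(\bH_0\) has the same rank over \(k_u\) as over \(k\).
\end{enumerate}
Then for any points \(x_v\in X(k_v)\), \(v\in R\), some \(x\in X(k)\) lies in \(\bG(k_v)x_v\) for all \(v\in R\).
\end{lemma}

\begin{proof}
Over any extension \(k'\) of \(k\), the \(\bG(k')\)-orbits in \(X(k')\) correspond to the classes in \(H^1(k',\bH_0)\) that map to \([\zeta]\), see~\cite[I.5.4]{Se}. Choose such classes \(\xi_v\) over all \(k_v\), corresponding to \(x_v\) for \(v\in R\) and trivial for almost all \(v\). Let \(c\in\pi_1(\bH_0)_\cG\) be the sum of the \(\kappa_v(\xi_v)\), and lift it to \(c'\in\pi_1(\bH_0)_{\cG_u}\). By~(b), the two groups have the same rank, so \(c'\) is torsion. By~(H2) for \(\bG_0\) and~(a), the image of \(c'\) in \(\pi_1(\bG_0)_{\cG_u}\) vanishes. Using~(H1), replace \(\xi_u\) by the class with invariant \(\kappa_u(\xi_u)-c'\). It still maps to \([\zeta]\). By~(H2), the new family comes from a class in \(H^1(k,\bH_0)\), and this class maps to \([\zeta]\) by~(H3).
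\end{proof}

\subsection{From subgroups to patterns}

For the rest of the section, \(\bG\) is \(\SL_1(A)\) or \(\SU(A,\tau)\) over a local or global field \(k\), with \(A=M_m(D)\) of degree \(N=md\) over \(L\). Over such fields the index of a central simple algebra equals its exponent.

\begin{proposition}\label{prop:Aupper}
There is an admissible pattern of weight at least \(\nu(\bG(k))\). Moreover, suppose that \(k\) is a number field and that \(\bG\) has \(n\) pairwise commuting almost \(k\)-simple subgroups, all isotropic at a real place \(v_0\).
\begin{enumerate}[(i)]
\item If \(v_0\) is unitary, its signature lies in \(I'(\cP)\) for a pattern \(\cP\) of weight at least \(n\).
\item If \(\bG(k_{v_0})\cong\SL_{N/2}(\mathbb H)\) and \(d>2\) is squarefree, then \(n\le m(\omega(d)-1)\).
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: blocks.} Let \(\Lambda_1,\dots,\Lambda_n\le A^\times\) be commuting nonabelian groups that generate a semisimple \(L\)-algebra \(B\). Fix a primitive central idempotent \(f\) of \(B\), which we call a block. Let \(Z\) be the center of \(fB\), and put \(e=[Z:L]\). The \(Z\)-algebra \(B_i\) generated by \(f\Lambda_i\) is central simple. Indeed, its radical generates a nilpotent ideal of \(fB\), and its center is central in \(fB\). Renumber so that \(B_1,\dots,B_t\) are those different from \(Z\). Since the \(\Lambda_i\) are nonabelian, the numbers \(t\) of all blocks add up to at least \(n\).

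The centralizer of \(Z\) in \(fAf\) has the form \(B_0\otimes_ZB_1\otimes_Z\dots\otimes_ZB_t\), and it is Brauer equivalent to \(D\otimes_LZ\). With \(b_i=\deg B_i\), we obtain
\[
\deg fAf=e\,b_0\cdots b_t,\qquad d\mid e\cdot\lcm(b_0,\dots,b_t).
\]
For \(1\le i\le t\) choose a prime \(\ell_i\mid b_i\). Let \(P\) be the set of these primes, and put \(g=\prod_i\ell_i/\prod_{\ell\in P}\ell\). Comparing valuations shows that \(\lcm(b_0,\dots,b_t)\) divides \(b_0\cdots b_t/g\). So \(n_f=(\deg fAf)/g\) is divisible by \(d\) and by all primes in \(P\). Let the block contribute \(g\) copies of \((n_f,P)\). Their weight is \(g|P|\ge2^{t-|P|}|P|\ge t\). All blocks together yield a pattern \(\cP\) of weight at least \(n\).

Now take any \(n\) commuting nonabelian free subgroups of \(\bG(k)\). Choose a maximal flag of invariant \(D\)-subspaces in \(D^m\) and let the groups act on the associated graded space. The kernel is nilpotent, so each free group still acts faithfully. The algebra generated is now semisimple. This proves the first claim when there are no unitary places.

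\emph{Step 2: signatures.} Let \(k\) be a number field. Passing to factors of Levi subgroups of the hulls, we may start in all cases from commuting almost \(k\)-simple subgroups \(\bH_1,\dots,\bH_n\). For \(\Lambda_i=\bH_i(k)\), the algebra \(B\) is semisimple by complete reducibility. If \(\bG\) is outer, \(B\) is \(\tau\)-stable, and we take as blocks the minimal \(\tau\)-invariant central idempotents. Then \(Z=K\otimes_kL\) for a field \(K\) of degree \(e\) over \(k\). So \(Z\) is a field or a product of two fields exchanged by \(\tau\), and Step~1 remains valid.

Let \(v\) be a unitary place. The hermitian form at \(v\) is an orthogonal sum over the blocks, and within a block over the places of \(K\) above \(v\). A real place contributes a tensor product \(h=h_0\otimes\dots\otimes h_t\) of forms of ranks \(b_0,\dots,b_t\). A complex place contributes a hyperbolic form. We can write the latter as \(h\perp-h\), with \(h\) a tensor product of the same shape in which \(h_1,\dots,h_t\) are indefinite. So each block gives a sum of \(e\) tensor products. For \(1\le i\le t\), the group \(\bH_i\) maps to the unitary group of \(B_i\) with finite kernel. Hence, if \(\bH_i\) is isotropic at \(v\), the factor \(h_i\) is indefinite in at least one summand.

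For each \(\ell\in P\) select one index \(i\) with \(\ell_i=\ell\). In every summand, split the selected factor \(h_i\) into forms of rank \(\ell\), one of which is indefinite if \(h_i\) is. The product of the factors not selected has rank divisible by \(g\). Diagonalize it and share its entries equally among the \(g\) copies of \((n_f,P)\). Expanding the products shows that the signature of \(v\) lies in \(I(\cP)\), and in \(I'(\cP)\) if all \(\bH_i\) are isotropic at \(v\). This completes the first claim and proves~(i).

\emph{Step 3: proof of (ii).} Let \(\Omega\) count prime factors with multiplicity, and write \(\deg fAf=m'd\). If \(t=\Omega(m'd)\), then \(e=b_0=1\) and the other \(b_i\) are prime. Since \(A\) is ramified above \(v_0\), some \(B_i\) is then a quaternion algebra ramified there. This makes \(\bH_i(k_{v_0})\) compact, which is excluded. As \(d\) is even, squarefree and larger than two, \(\omega(d)\ge2\), and
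\[ t\le\omega(d)-1+\Omega(m')\le m'(\omega(d)-1). \]
Summing over the blocks gives~(ii).
\end{proof}

\subsection{From patterns to subgroups}

\begin{proposition}\label{prop:Alower}
Let \(k\) be global and let \(\cP\) be an admissible pattern of weight \(n\). Then \(\bG\) has \(n\) pairwise commuting almost \(k\)-simple subgroups. They can all be chosen isotropic at a given place \(v_0\) in each of these cases:
\begin{enumerate}[(a)]
\item \(v_0\) is unitary and its signature lies in \(I'(\cP)\);
\item \(v_0\) is not unitary and \(\bG\) is quasi-split at \(v_0\);
\item \(\bG(k_{v_0})\cong\SL_{N/2}(\mathbb H)\), and \(e_j\ge2\) whenever \(2\in P_j\).
\end{enumerate}
\end{proposition}

\begin{proof}
Write \(\bG=\SU(A,\tau)\) also in the inner case, replacing \(A\) by \(A\times A^{\mathrm{op}}\). The center \(L'\) of \(A\) is then \(L\) or \(k\times k\). Call a place \(v\) \emph{nonsplit} if \(L'\otimes k_v\) is a field, and \emph{split} otherwise. Let \(R\) consist of \(v_0\), the infinite places, and the finitely many places where \(\bG\) is not quasi-split. Choose a finite place \(u\notin R\) that is unramified in \(L'\), and nonsplit if \(L'\) is a field. By weak approximation and Krasner's lemma, there are separable field extensions \(K_j/k\) of degree \(e_j\) such that \(K_j\otimes k_v\)
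\begin{itemize}
\item is \(k_v^{e_j}\) for nonsplit \(v\in R\),
\item is a field for finite split \(v\in R\), and a totally ramified field for \(v=u\),
\item has at most one real factor for real split \(v\).
\end{itemize}
Put \(Z_j=K_j\otimes L'\). A \emph{configuration} is an embedding \(\prod_jZ_j\to A\) of \(L'\)-algebras with involution, together with a decomposition of its centralizer as \(\prod_j\bigotimes_{\ell\in P_j}B_{j,\ell}\), where \(B_{j,\ell}\) is a \(\tau\)-stable Azumaya algebra of degree \(\ell\) over \(Z_j\). A configuration provides the \(n\) commuting subgroups \(R_{K_j/k}\SU(B_{j,\ell},\tau)\). The definition makes sense over any extension of \(k\).

Choose nondegenerate hermitian forms \(h_{j,\ell}\) of rank \(\ell\) over \(Z_j\) and scalars \(a_j\in K_j^\times\). The algebra with involution adjoint to
\begin{equation}\label{eq:h}
h=\mathop{\perp}_j\operatorname{Tr}_{Z_j/L'}\Big(\langle a_j\rangle\otimes\bigotimes_{\ell\in P_j}h_{j,\ell}\Big)
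\end{equation}
has an evident configuration. Let \(\bG_0\) be the projective unitary group of \(h\). Over \(k_s\), a configuration is a decomposition of \(k_s^N\) into labelled summands, each with a labelled tensor decomposition, all of prescribed dimensions. So \(\bG_0(k_s)\) acts transitively on configurations, and the stabilizer \(\bH_0\) is connected reductive, being an image of a product of general linear groups. The algebra \((A,\tau)\) is obtained by twisting with a cocycle in \(\bG_0\), and its configurations are the points of the corresponding twist \(X\) of \(\bG_0/\bH_0\).

The Galois action on \(\pi_1(\bG_0)\) factors through \(\operatorname{Gal}(L/k)\). The central torus of \(\bH_0\) is \(\big(\prod_jR_{K_j/k}\operatorname U_1(Z_j)\big)/\operatorname U_1(L')\). So \(u\) satisfies both conditions of Lemma~\ref{lem:hasse}. It remains to find configurations over all \(k_v\), with isotropic subgroups at \(v_0\).

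\emph{Nonsplit places.} Here \(\tau\) is adjoint to a hermitian form over \(L'\otimes k_v\), and it suffices to find a similar form of shape~\eqref{eq:h} over \(k_v\). For real \(v\) this is possible by admissibility, and in case~(a) the subgroups can be made isotropic.

For finite \(v\), forms of rank \(N\) are classified by their determinant, which takes two values modulo norms. Suppose that some \(K_j\) has a place \(w\mid v\) for which \(K_{j,w}\otimes L'\) is a field. By local class field theory, there is \(a\in K_{j,w}^\times\) whose norm to \(k_v\) is not a norm from \(L'\otimes k_v\). At \(w\), multiply one diagonal entry of \(h_{j,2}\) by \(a\) if \(2\in P_j\), and multiply \(a_j\) by \(a\) otherwise. This changes \(\det h\) by an odd power of the norm of \(a\), so both forms occur. If there is no such \(w\), then \(h\) is hyperbolic. In that case \(v\notin R\), so the form defining \(\bG\) at \(v\) is hyperbolic too.

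In case~(b), take all \(h_{j,2}\) hyperbolic at \(v_0\). The other \(h_{j,\ell}\) have rank at least three and are automatically isotropic. Either every \(P_j\) contains \(2\) and \(h\) is hyperbolic, as required, or the determinant can be adjusted by some \(a_j\).

\emph{Split places.} Here \(A\otimes k_v=A'\times A'^{\mathrm{op}}\), and the index of \(A'\) divides \(d\). So \(A'\) contains a block diagonal subalgebra \(\prod_jA_j'\) with \(\deg A'_j=n_j\). We claim that \(K_j\otimes k_v\) embeds in \(A'_j\) with centralizer of constant degree \(b=n_j/e_j\). This is clear if \(A'\) is a matrix algebra. Otherwise \(v\in R\). For finite \(v\), every field extension of degree dividing \(n_j\) embeds in \(A'_j\). For real \(v\), use \(M_b(\C)\subset M_b(\mathbb H)\) for each complex factor, and \(M_{b/2}(\mathbb H)\) for the real factor. The latter occurs only if \(e_j\) is odd, and then \(b\) is even.

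By primary decomposition, the centralizer is a tensor product of algebras of degrees \(\ell\in P_j\). In case~(b) these are split. In case~(c) each has a split component, because \(\ell\) is odd or there is a complex factor. So the subgroups are isotropic at \(v_0\).
\end{proof}

For \(d\le2\), let \(\cP_2\) consist of \(\lfloor N/2\rfloor\) pairs \((2,\{2\})\), together with \((1,\emptyset)\) if \(N\) is odd. The set \(I(\cP_2)\) contains all signatures of forms of rank \(N\), so \(\cP_2\) is admissible. The set \(I'(\cP_2)\) contains the signature of the quasi-split unitary group.

\begin{remark}\label{rem:local}
Over a local field the subgroups are easily written down. If \(d=1\), there are \(\lfloor N/2\rfloor\) diagonal blocks of type \(A_1\). If \(d\ge2\), then \(\bG=\SL_m(D)\). The norm one groups of the primary components of \(D\), placed in the \(m\) diagonal positions, are \(m\,\omega(d)\) commuting almost simple subgroups.
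\end{remark}

\section{Products of long root subgroups}\label{sec:long}

Let \(k\) be local or global, and let \(\bG\) be absolutely simple, adjoint and not of type \(A\). Let \(\bG^*\) be its quasi-split inner form, and let \(\theta\) be the highest root with respect to a Borel subgroup and a maximal torus defined over \(k\). The root systems \(\{\pm\theta\}\) and \(\theta^\perp\) define commuting semisimple \(k\)-subgroups \(\bJ^*\) and \(\bM^*\). Outside type \(A\), the root \(\theta\) is a multiple of a fundamental weight, so \(\bJ^*\bM^*\) is semisimple of maximal rank.

An element normalizing \(\bJ^*\) can be modified by an element of \(\bJ^*\) so that it centralizes the cocharacter \(\theta^\vee\). The centralizer of \(\theta^\vee\) is connected with root system \(\theta^\perp\). Hence \(\bJ^*\bM^*\) is the normalizer of \(\bJ^*\) on geometric points. The cocycle defining \(\bG\) therefore twists \(\bG^*/\bJ^*\bM^*\) into a variety whose rational points are the \(k\)-subgroups \(\bJ\subset\bG\) conjugate to \(\bJ^*\) over \(k_s\). We call these \emph{long root subgroups}. Each commutes with a \(k\)-subgroup \(\bM\) that is an inner form of \(\bM^*\):
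\[
\renewcommand{\arraystretch}{1.3}\setlength{\arraycolsep}{3.5pt}
\begin{array}{lccccccccc}
\hline
\bG & B_r & C_r & {}^iD_r & {}^{3,6}D_4 & {}^iE_6 & E_7 & E_8 & F_4 & G_2\\
\bM & A_1\times B_{r-2} & C_{r-1} & A_1\times{}^iD_{r-2} & R_{K/k}A_1 & {}^iA_5 & {}^1D_6 & E_7 & C_3 & A_1\\
\hline
\end{array}
\]
Here \(i\in\{1,2\}\), the extension \(K/k\) is cubic, \(B_2\) is listed as \(C_2\), and we have \({}^1D_2=A_1\times A_1\) and \({}^2D_2=R_{L/k}A_1\).

\begin{lemma}\label{lem:long}
The group \(\bG\) has a long root subgroup. If \(k\) is global, its \(\bG(k_v)\)-conjugacy class can be prescribed at finitely many places.
\end{lemma}

\begin{proof}
The map \(\pi_1(\bJ^*\bM^*)\to\pi_1(\bG^*)\) is a surjection of finite groups. So over a nonarchimedean local field, the class of \(\bG\) lifts to \(H^1(k,\bJ^*\bM^*)\) by~(H1). Over \(\R\), a maximally compact Cartan subalgebra admits a positive system stable under the Cartan involution. Its highest root is then imaginary and defines a real subgroup. Over \(\C\) there is nothing to prove.

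For global \(k\) we apply Lemma~\ref{lem:hasse}, in which condition~(b) is void. For condition~(a), choose \(u\) by Chebotarev's theorem so that \(\cG_u\) maps onto \(\operatorname{Gal}(L/k)\). In type \({}^6D_4\), let it instead map onto the subgroup of order three; then both groups of coinvariants vanish.
\end{proof}

Put \(\mu(\bG)=\sork\Phi^*\) if \(d\le2\), and \(\mu(\bG)=\sork\Phi^*-1\) otherwise. For a place \(v\) of a global field, put \(\rho_v(\bG)=\sork\Sigma(\bG_{k_v})\).

\begin{proposition}\label{prop:lower}
Let \(\bG\) be absolutely almost simple, either of type \(A_1\) or \(A_3\) or not of type \(A\).
\begin{enumerate}[(i)]
\item There are \(\mu(\bG)\) pairwise commuting almost \(k\)-simple subgroups in \(\bG\).
\item If \(k\) is global and \(v_0\) is a place, there are \(\min\{\mu(\bG),\rho_{v_0}(\bG)\}\) such subgroups that are all isotropic at \(v_0\).
\end{enumerate}
\end{proposition}

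\begin{proof}
Write \(\mu=\mu(\bG)\) and \(\rho=\rho_{v_0}(\bG)\), and argue by induction on the rank. If only one subgroup is required, \(\bG\) itself will do. This covers type \(A_1\), and the same remark applies to the factors \(R_{K/k}A_1\) and \(R_{L/k}A_1\) in the table. In type \(A_3\), two subgroups are required only if \(d\le2\) and, for~(ii), \(\bG\) is quasi-split at \(v_0\). They are supplied by the pattern \(\cP_2\) or by Remark~\ref{rem:local}. From now on \(\bG\) is not of type \(A\).

(i) Take a long root subgroup \(\bJ\). We need \(\mu-1\) subgroups in \(\bM\). By the two tables, the numbers \(\sork\Phi^*\) of the factors of \(\bM\) add up to that of \(\bG\) minus one. At most one factor of \(\bM\) has \(d>2\), and only when \(\bG\) has type \(E_6\) or \(D_r\) with \(r\) odd.

We claim that this does not happen if \(d(\bG)\le2\). In that case, the \(27\)-dimensional representation, respectively the vector representation, of the simply connected cover is defined over \(L\). Take the fixed space of a maximal \(k\)-torus in the product of the rank one factors of \(\bJ\bM\). It is the exterior square of a standard representation of \(A_5\), respectively the vector representation of \(D_{r-2}\), and it is defined over \(L\). Its Tits algebra is twice a generator of the group of Tits algebras of that factor. This proves the claim.

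The induction hypothesis now yields~(i) except in type \(E_6\), where \(\bM\) has type \(A_5\). For local \(k\), Remark~\ref{rem:local} gives three subgroups if \(d(\bM)\le2\), and two in any case. Let \(k\) be global. If \(d(\bG)=1\), apply Proposition~\ref{prop:Alower} to \(\bM\) and \(\cP_2\). If \(d(\bG)=3\), use the pattern \(\cP_6\) with the single pair \((6,\{2,3\})\). It has weight two, and
\[ I(\cP_6)=\{0,\pm2,\pm6\},\qquad I'(\cP_6)=\{0\}. \]
To make it admissible, we prescribe \(\bJ\) at the real places where \(\bG\) is outer. In the compact form, \(\bM\) is locally \(\SU(6)\). In the quasi-split form, \(\bJ^*\) gives \(\SU(3,3)\). The remaining form \(E_{6(-14)}\) has a compact Cartan subgroup whose compact roots form a system \(D_5\). For the subgroup \(\bJ\) of a compact root, the compact roots of \(\bM\) form \(A_1\times A_3\), so \(\bM\) is locally \(\SU(4,2)\). All three signatures lie in \(I(\cP_6)\).

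(ii) We may assume \(\rho\ge2\). Suppose first that \(\bG\) has type \(C_r\) and is not split at \(v_0\). Up to isogeny it is the unitary group of a hermitian form over a quaternion algebra that is ramified at \(v_0\), and \(\rho\) is the Witt index at \(v_0\). By weak approximation there is a nondegenerate plane over \(k\) that is hyperbolic at \(v_0\). Repeating this in the orthogonal complement gives \(\rho\) orthogonal such planes. Their unitary groups are as required.

In all other cases, the tables of~\cite{T66} show that \(\rho\ge2\) forces the simple root not orthogonal to \(\theta\) to be distinguished in the index of \(\bG\) over \(k_{v_0}\). Then \(\theta^\vee\) is \(*\)-invariant and orthogonal to the anisotropic kernel, so it is a cocharacter of a maximal \(k_{v_0}\)-split torus. Thus \(\theta\) defines a split long root subgroup over \(k_{v_0}\), and we choose \(\bJ\) conjugate to it by Lemma~\ref{lem:long}. The relative roots of \(\bM\) over \(k_{v_0}\) are those orthogonal to the highest relative root. Lemma~\ref{lem:roots}(iii) gives \(\rho_{v_0}(\bM)=\rho-1\).

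If \(\bM\) is almost \(k\)-simple and not of type \(A_5\), we obtain \(1+\min\{\mu-1,\rho-1\}\) subgroups by induction. In type \(E_6\) with \(\rho=2\), take \(\bJ\) and \(\bM\). In type \(E_6\) with \(\rho>2\), the groups \(\bG\) and \(\bM\) are quasi-split at \(v_0\). Prescribe \(\bJ\) at the other real places as in~(i), and apply case~(a) or~(b) of Proposition~\ref{prop:Alower} to \(\cP_2\) or \(\cP_6\).

In the types \(B_r\) and \({}^iD_r\), write \(\bM=\bJ'\bM'\), where \(\bJ'\) belongs to the first simple root. If \(\bJ'\) is isotropic at \(v_0\), then \(\bJ\), \(\bJ'\) and \(\bM'\) give \(2+\min\{\mu-2,\rho-2\}\) subgroups. Otherwise the first simple root is not distinguished at \(v_0\). By~\cite{T66}, the type is then \(D_r\) and the \(k_{v_0}\)-rank is at most \(r/2\). Hence \(\rho\le\lfloor r/2\rfloor\le\mu-1\), and \(\bJ\) and \(\bM'\) give \(1+\min\{\mu-2,\rho-1\}=\rho\) subgroups.
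\end{proof}

\section{Free subgroup rank of simple groups and their lattices}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}: rational points}

By Lemma~\ref{lem:tits}, commuting almost \(k\)-simple subgroups contain commuting nonabelian free groups. Outside type \(A\), the theorem thus follows from Propositions~\ref{prop:upper}, \ref{prop:tits} and~\ref{prop:lower}(i).

Let \(\bG\) have type \(A\). Part~(iv) follows from Propositions~\ref{prop:Aupper} and~\ref{prop:Alower}. In part~(i), the bound of Proposition~\ref{prop:upper} is attained by \(\cP_2\) or by Remark~\ref{rem:local}. For part~(iii), every pattern satisfies
\[ |P_j|\le\omega(d)+\omega(n_j/d)\le(n_j/d)\,\omega(d), \]
so its weight is at most \(m\,\omega(d)\). This bound is attained by \(m\) copies of the pair formed by \(d\) and all its prime divisors, or again by Remark~\ref{rem:local}. \qed

\subsection{Proof of Theorem~\ref{thm:discrete}: discrete subgroups}

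We begin with an observation. If a linear algebraic group \(\bH\) over a local field \(k\) has no nontrivial split torus, then the locally compact group \(\bH(k)\) is amenable. Indeed, for \(h\in\bH(k)\), a power of the semisimple part of \(h\) is a rational point of a \(k\)-torus in \(\bH\). This torus is anisotropic, so all eigenvalues of \(h\) have absolute value one. Over a finite extension of \(k\), take a composition series of a faithful representation of \(\bH(k)\) with absolutely irreducible factors. On each factor, \(\bH(k)\) has bounded traces and spans the full matrix algebra, so its image is bounded. Thus \(\bH(k)\) is a closed subgroup of a unipotent-by-compact group.

Let \(\Lambda_1,\dots,\Lambda_n\) be commuting discrete nonabelian free subgroups of \(\prod_v\bG_v(k_v)\). Let \(\bH_{i,v}\) be the hull of the projection of \(\Lambda_i\) to the factor \(v\). Then \(\prod_v\bH_{i,v}(k_v)\) contains a discrete nonabelian free group and is not amenable. So for each \(i\), some \(\bH_{i,v}\) contains a nontrivial split torus. Proposition~\ref{prop:isotropic} gives \(n\le\sum_v\sork\Sigma(\bG_v)\). Conversely, the map~\eqref{eq:sl2} is proper on points over a local field, and \(\SL_2(k_v)\) contains discrete Schottky groups. So the bound is attained.

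For a connected Lie group \(G\), let \(\mathfrak s\) be its Lie algebra modulo the radical. The surjection \(G\to\operatorname{Aut}(\mathfrak s)^0\) has solvable kernel, so preimages of closed amenable subgroups are amenable. The argument for the upper bound therefore applies to the images of the \(\Lambda_i\).

For the lower bound, take a discrete \((F_2)^n\) in \(\operatorname{Aut}(\mathfrak s)^0\) with \(n=\sork\Sigma\). A Levi subgroup of \(G\) is a central extension of \(\operatorname{Aut}(\mathfrak s)^0\), and we lift each free factor to it. Commutators between different lifts are central, so the commutator subgroups of the lifts commute. The group they generate maps injectively into a discrete group, hence it is discrete. \qed

\subsection{Proof of Theorem~\ref{thm:lattice}: lattices}

Outside type \(A\), the theorem is the case of a single noncompact place in the following statement.

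\begin{proposition}\label{prop:S}
Let \(\bG\) be absolutely almost simple over a global field \(k\), and let \(\Gamma\le\bG(k)\) be \(S\)-arithmetic, where \(S\ne\emptyset\) is a finite set of places containing the infinite ones. Then
\[ \nu(\Gamma)\le\min\Big\{\nu(\bG(k)),\ \sum_{v\in S}\rho_v(\bG)\Big\}. \]
If \(\bG\) is not of type \(A\), then also \(\nu(\Gamma)\ge\min\{\nu(\bG(k)),\ \max_{v\in S}\rho_v(\bG)\}\). The two bounds agree if \(\bG\) is isotropic at only one place in \(S\), or quasi-split at some place in \(S\).
\end{proposition}

\begin{proof}
Since \(\Gamma\) is discrete in \(\prod_{v\in S}\bG(k_v)\), the upper bound follows from Theorem~\ref{thm:discrete}. The lower bound follows from Proposition~\ref{prop:lower}(ii), Lemma~\ref{lem:tits} and Theorem~\ref{thm:main}. If \(\bG\) is quasi-split at \(v\), then \(\nu(\bG(k))\le\nu(\bG(k_v))\le\rho_v(\bG)\) by Proposition~\ref{prop:upper}.
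\end{proof}

Now let \(\Gamma\) be as in Theorem~\ref{thm:lattice}, with \(\bG\) of type \(A_{N-1}\), and let \(v_0\) be the noncompact infinite place. The hull of a nonabelian free subgroup of \(\bG(\mathcal O_k)\) is nonamenable at \(v_0\). So a Levi subgroup of the hull has an almost \(k\)-simple factor that is isotropic at \(v_0\). Together with Lemma~\ref{lem:tits}, this shows that \(\nu(\Gamma)\) is the largest number of commuting almost \(k\)-simple subgroups isotropic at \(v_0\). All other unitary places have signature \(\pm N\), which lies in \(I(\cP)\) for every pattern. We distinguish three cases, naming \(G\) up to local isomorphism.

\emph{The groups \(\SL_N(\R)\) and \(\SL_N(\C)\).} Proposition~\ref{prop:Alower}(b), applied to a pattern of maximal weight, gives \(\nu(\Gamma)=\nu(\bG(k))\). So the upper bound of Proposition~\ref{prop:S} is attained.

\emph{The group \(\SL_{N/2}(\mathbb H)\).} Here \(d\) is even, and we use Proposition~\ref{prop:Alower}(c). Let \(P\) be the set of primes dividing \(d\). If \(d\) is not squarefree, \(m\) copies of \((d,P)\) give \(\nu(\Gamma)\ge m\,\omega(d)\ge\nu(\bG(k))\). If \(d=2\), take \(\lfloor m/2\rfloor\) copies of \((4,\{2\})\), and \((2,\emptyset)\) if \(m\) is odd. This gives \(\nu(\Gamma)\ge\lfloor m/2\rfloor=\sork\Sigma\). In both cases the upper bound is attained. If \(d>2\) is squarefree, \(m\) copies of \((d,P\setminus\{2\})\) attain the bound of Proposition~\ref{prop:Aupper}(ii).

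\emph{The group \(\SU(p,q)\) with \(p\ge q\).} Propositions~\ref{prop:Aupper}(i) and~\ref{prop:Alower}(a) give the formula in~(ii) for every \(d\). It remains to see that the upper bound is attained if \(\omega(d)\le1\). We have \(\sork\Sigma=q\). For \(d=1\), use \(q\) pairs \((2,\{2\})\) and \(p-q\) pairs \((1,\emptyset)\). If \(d>1\) is a power of a prime \(\ell\), then \(\nu(\bG(k))\le m\). Put \(t=\min\{m,q\}\). A form of type \((p,q)\) is an orthogonal sum of \(m\) forms of rank \(d\), at least \(t\) of which are indefinite. Each indefinite summand splits into forms of rank \(\ell\), one of them indefinite. So \(p-q\in I'(\cP)\) for the pattern with \(t\) pairs \((d,\{\ell\})\) and \(m-t\) pairs \((d,\emptyset)\). This proves Theorem~\ref{thm:lattice}. \qed

\begin{remark}\label{rem:S}
Neither bound of Proposition~\ref{prop:S} is an equality in general. Let \(k=\Q(\sqrt2)\), and let \(S\) consist of the two real places.

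For the orthogonal group of \(\langle1,1,1,1,-1\rangle\), the upper bound is two, but \(\nu(\Gamma)=1\). Otherwise, Levi subgroups of two hulls would give, at one of the two places, commuting nonzero semisimple subalgebras of \(\mathfrak{so}(4,1)\), one of them noncompact. However, every \(\mathfrak{sl}_2(\R)\) in \(\mathfrak{so}(4,1)\) is conjugate to \(\mathfrak{so}(2,1)\), whose centralizer \(\mathfrak{so}(2)\) is abelian.

For \(\langle1,1,\sqrt2\rangle\perp\langle1,1,-\sqrt2\rangle\perp\langle1\rangle\), the lower bound is one. The two ternary summands are isotropic at different places, and their orthogonal groups show that \(\nu(\Gamma)=2\).
\end{remark}

\begin{thebibliography}{99}
\bibitem{BW} M.~Belolipetsky and S.~Weinberger, \emph{Growth of \(k\)-dimensional systoles in congruence coverings}, arXiv:2302.03196.
\bibitem{BN} O.~Bensaid and T.~Nguyen, \emph{Embedding products of trees into higher rank}, arXiv:2405.02226.
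\bibitem{BT} A.~Borel and J.~Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES \textbf{27} (1965).
\bibitem{Bo} M.~Borovoi, \emph{Abelianization of the second nonabelian Galois cohomology}, Duke Math. J. \textbf{72} (1993).
\bibitem{BK} M.~Borovoi and T.~Kaletha, \emph{Galois cohomology of reductive groups over global fields}, with an appendix by V.~Hinich, arXiv:2303.04120.
\bibitem{CK} C.~Campagnolo and H.~Kammeyer, \emph{Products of free groups in Lie groups}, arXiv:2004.11304.
\bibitem{CGP} B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.
\bibitem{Ha} G.~Harder, \emph{\"Uber die Galoiskohomologie halbeinfacher algebraischer Gruppen III}, J. Reine Angew. Math. \textbf{274/275} (1975).
\bibitem{KS} S.~Kionke and E.~Schesler, \emph{On representations of direct products and the bounded generation property of branch groups}, arXiv:2301.01330.
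\bibitem{Kos} B.~Kostant, \emph{The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group}, Mosc. Math. J. \textbf{12} (2012).
\bibitem{Kot} R.~E.~Kottwitz, \emph{Stable trace formula: elliptic singular terms}, Math. Ann. \textbf{275} (1986).
\bibitem{Ma} G.~A.~Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.
\bibitem{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.
\bibitem{Se} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.
\bibitem{T66} J.~Tits, \emph{Classification of algebraic semisimple groups}, Proc. Sympos. Pure Math. \textbf{9}, Amer. Math. Soc., 1966.
\bibitem{T71} J.~Tits, \emph{Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. \textbf{247} (1971).
\bibitem{T72} J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972).
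\end{thebibliography}

\end{document}
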